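\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\I}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}
\allowdisplaybreaks
\title[Integral tests for rate functions]
{\bfseries Integral tests for rate functions of symmetric Markov processes
via first moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the integral tests of Shiozawa and Wang for the rate
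functions of symmetric Markov processes. Their subcritical and critical tests
for lower rate functions are obtained as two cases of a single test. The proof
uses expected occupation times and a decomposition according to the first
crossing. It needs no capacities, no second moment or correlation estimates,
and no zero-one law for tail events.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about the distance of a symmetric Markov process from its
starting point at large times. Shiozawa and Wang \cite{SW} showed that, under
heat kernel estimates, integral tests decide which functions eventually bound
this distance from above or from below. The aim here is a simpler proof of
their tests.

\medskip

The model case is the Brownian motion $B$ on $\R^d$ with $B_0=0$. Its upper
bounds are described by {\it Kolmogorov's test} (see \cite[4.12]{IM}). For the
lower bounds, let $g(t)\searrow0$ as $t\to\infty$. Then
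$$\Pp\big(|B_t|\ge\sqrt t\,g(t)\text{ for all large }t\big)=1\text{ or }0$$
according to the convergence or divergence of
$$\int^\infty g(t)^{d-2}\,\frac{\dd t}{t}\quad(d\ge3),\qquad\qquad
\int^\infty\frac{\dd t}{t\,|\log g(t)|}\quad(d=2).$$
The first criterion is the {\it Dvoretzky--Erd\H os test} \cite{DE}, and the
second is {\it Spitzer's test} \cite{Sp}. Functions that eventually bound the
distance from above (resp.\ below) with probability one are called {\it upper}
(resp.\ {\it lower}) {\it rate functions}.

Analogues of the last two tests are known for stable processes \cite{T,TW}, for
L\'evy processes \cite{K} and for symmetric diffusions \cite{BS}. For processes
on metric measure spaces with stable-like heat kernel estimates they are
Theorems 4.4 and 4.18 of \cite{SW}, whose proofs make up most of that paper.
There the hitting probabilities of balls are estimated by Green functions and
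capacities in the subcritical case, and by Khoshnevisan's two-moment method
\cite{K} in the critical case. Shiozawa \cite{S} later used the latter method
in both cases to find the decay rate of crossing probabilities. The harder half
of each test, that a divergent integral gives probability zero, is proved in
\cite{SW} by estimating the pairwise correlations of the crossing events. It
then rests on the Chung--Erd\H os lemma \cite{CE} and on the zero-one law for
tail events of Kim, Kumagai and Wang \cite[Theorem 2.10]{KKW}, which in turn
comes from the H\"older continuity of the heat kernel.

\medskip

Our argument is as follows. Let $\phi^{-1}(t)$ be the typical displacement by
time $t$. Comparing expected occupation times gives a lower bound $c_Ka_n$ for
the conditional probability of a crossing during $[2^n,2^{n+1}]$, provided that
at time $2^n$ the process is within $K\phi^{-1}(2^{n-1})$ of its starting
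point. For large $K$ this proviso fails with probability at most $\varepsilon$,
uniformly in $n$. Let $\pi$ be the probability of no crossing after a given
time. The first crossing occurs in at most one interval, so
$$1\ge c_K(\pi-\varepsilon)\sum_n a_n .$$
If the series diverges, then $\pi\le\varepsilon$, and hence $\pi=0$. This
replaces the correlation estimates, the Chung--Erd\H os lemma and the zero-one
law. It also makes no distinction between transient and recurrent processes,
so we obtain one test (Theorem \ref{general}) that contains both theorems of
\cite{SW} (Theorems \ref{sub} and \ref{crit} below). The ingredients are
classical, and they are credited where they appear. We have not found them
combined in this way in earlier proofs of these tests.

For completeness we also prove the test for upper rate functions,
\cite[Theorem 3.1]{SW}. Here the argument remains close to that of
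\cite{KKW,SW}. The statement needs two hypotheses that are used tacitly in
\cite{SW}; see Remark \ref{hyp}.

\medskip

Section \ref{s2} fixes the setting and proves the Borel--Cantelli lemma
sketched above. Upper rate functions are treated in Section \ref{s3}, and lower
rate functions in Section \ref{s4}. These two sections can be read
independently of each other.

\section{Analytic and Probabilistic Preliminaries}\label{s2}

\subsection{Dirichlet forms and heat kernels}
The setting is that of \cite{SW}. The state space $(M,d)$ is a locally compact
separable metric space carrying a Radon measure $\mu$ of full support, and
$X=(X_t,\mathscr F_t,\Pp^x)$ is the Hunt process of a regular Dirichlet form on
$L^2(M;\mu)$ without killing part. We write $\zeta$ for the life time and
$\Delta$ for the cemetery, and we give the value $\infty$ to any distance
involving $\Delta$. The following is assumed throughout.

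\begin{assumption}\label{ac}
There is a properly exceptional Borel set $\mathcal N$ such that, with
$M_0=M\setminus\mathcal N$,
$$\Pp^x(X_t\in\dd y)=p(t,x,y)\,\mu(\dd y),\quad x\in M_0,\ t>0.$$
The kernel $p(t,x,y)$ is symmetric and satisfies the Chapman--Kolmogorov
equation at all points of $M_0$.
\end{assumption}

Thus $\mu(\mathcal N)=0$, and a process started in $M_0$ stays in $M_0$ until
time $\zeta$. The absence of a killing part means that
\begin{equation}\label{nokill}
X_{\zeta-}=\Delta\quad\text{$\Pp^x$-a.s.\ on }\{\zeta<\infty\}
\end{equation}
for $\mu$-almost all $x$ (see \cite[Section 4.5]{FOT}). By Assumption \ref{ac}
and the Markov property at small times, \eqref{nokill} holds for all
$x\in M_0$.

\subsection{A Borel--Cantelli lemma}
The next lemma is a form of L\'evy's conditional Borel--Cantelli lemma. The way
the sets $E_n$ are handled is the idea behind Jeulin's lemma \cite{J} (see also
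\cite[Section 7]{MY}).

\begin{lemma}\label{bc}
Let $(\mathscr G_n)$ be a filtration, let $A_n\in\mathscr G_{n+1}$, and let
$a_n\ge0$ satisfy $\sum_na_n=\infty$. Suppose that for every $\varepsilon>0$
there are $c>0$ and events $E_n\in\mathscr G_n$ such that for all $n$,
$$\Pp(E_n^c)\le\varepsilon,\qquad
\Pp(A_n\,|\,\mathscr G_n)\ge ca_n\quad\text{a.s.\ on }E_n.$$
Then almost surely infinitely many $A_n$ occur.
\end{lemma}

\begin{proof}
Fix $N$, and put $F_n=\bigcap_{N\le j<n}A_j^c\in\mathscr G_n$ and
$F=\bigcap_{j\ge N}A_j^c$. The events $F_n\cap A_n$, $n\ge N$, are disjoint.
Therefore
$$1\ge\sum_{n\ge N}\Pp(F_n\cap A_n)\ge c\sum_{n\ge N}a_n\Pp(F_n\cap E_n)
\ge c\sum_{n\ge N}a_n\big(\Pp(F)-\varepsilon\big).$$
This forces $\Pp(F)\le\varepsilon$. Both $\varepsilon$ and $N$ are arbitrary.
\end{proof}

\noindent{\bf Notation.} $B(x,r)$ is the open ball. We write $f\lesssim g$ if
$f\le Cg$ with $C$ independent of the points, radii, times and indices
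involved, and $f\asymp g$ if $f\lesssim g\lesssim f$. Dependence on a
parameter $K$ is shown by a subscript, as in $c_K$. In all integral tests only
the convergence at infinity is meant, and we write $\int^\infty$.

\section{Upper Rate Functions}\label{s3}

In this section $V,\rho,\varphi$ are positive increasing functions and $h$ is a
positive decreasing function. We set
$$H(t,x,y)=\frac1{V(d(x,y))}\,h\Big(\frac{d(x,y)}{\rho(t)}\Big).$$
Bounds on $p$ in terms of $H$ are required only for $t\ge1$ and for almost all
$(x,y)$ with $d(x,y)\ge\rho(t)$.

\begin{theorem}\label{upper}
\begin{itemize}
\item[(1)] Suppose that $p\lesssim H$, $\mu(B(x,r))\lesssim V(r)$ and
$V(2r)\lesssim V(r)$, and that $h(\theta r)\le c_0h(r)$ for $r>1$, where
$\theta>1$ and $c_0<1$. If
\begin{equation}\label{u-conv}
\int^\infty h\Big(\frac{\varphi(t)}{2\rho((1+\varepsilon)t)}\Big)
\frac{\dd t}t<\infty
\end{equation}
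for some $\varepsilon>0$, then for $\mu$-almost all $x\in M$,
$$\Pp^x\big(d(X_s,x)\le\varphi(s)\text{ for all large }s\big)
=\Pp^x(\zeta=\infty).$$
In particular, this probability is $1$ when $X$ is conservative.

\item[(2)] Suppose that $p\gtrsim H$ and $\mu(B(x,r))\asymp V(r)$, that
$V(R)/V(r)\gtrsim(R/r)^{d_1}$ for $R>r>0$, where $d_1>0$, and that
$h(2r)\gtrsim h(r)$ for $r>1$. If
\begin{equation}\label{u-div}
\int^\infty h\Big(\frac{2\varphi(4t)}{\rho(t)}\Big)\frac{\dd t}t=\infty,
\end{equation}
then for all $x\in M_0$,
$$\Pp^x\big(d(X_s,x)\le\varphi(s)\text{ for all large }s\big)=0.$$
\end{itemize}
\end{theorem}

\begin{proof}
(1) For $t\ge1$, almost all $z$ and all $r>0$,
\begin{equation}\label{u-tail}
\Pp^z\big(d(X_t,z)\ge r,\ t<\zeta\big)\lesssim h(r/\rho(t)).
\end{equation}
This is trivial for $r\le\rho(t)$. For $r>\rho(t)$, the annulus
$B(z,\theta^{j+1}r)\setminus B(z,\theta^jr)$ contributes at most a constant
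times $c_0^jh(r/\rho(t))$, and we sum over $j\ge0$.

Put $t_n=(1+\varepsilon)^{n/3}$, and take $x$ such that \eqref{u-tail} holds
for $z=x$ and all $t=t_n$. Let $n$ be so large that $t_{n+2}-t_{n+1}\ge1$, and
write $r=\varphi(t_n)$, $T=t_{n+2}$. Given a finite set
$D\subset[t_n,t_{n+1})$, let $\sigma$ be the first $s\in D$ with $d(X_s,x)>r$.
On $\{\sigma<\infty,\,\zeta>T\}$, either $d(X_T,x)$ or $d(X_T,X_\sigma)$ is at
least $r/2$. We apply \eqref{u-tail} at time $0$ and, by the Markov property,
at each $s\in D$; the law of $X_s$ does not charge null sets. This gives
$\Pp^x(\sigma<\infty,\,\zeta>T)\lesssim h(r/(2\rho(T)))$. Letting $D$ increase
to a dense set and using the right continuity of paths, we obtain
\begin{align*}
\Pp^x\big(\zeta=\infty,\ d(X_s,x)>\varphi(s)
 \text{ for some }s\in[t_n,t_{n+1})\big)
&\lesssim h\Big(\frac{\varphi(t_n)}{2\rho(t_{n+2})}\Big)\\
&\lesssim\int_{t_{n-1}}^{t_n}
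 h\Big(\frac{\varphi(t)}{2\rho((1+\varepsilon)t)}\Big)\frac{\dd t}t .
\end{align*}
The first Borel--Cantelli lemma now gives the assertion.

(2) The volume conditions provide $K>2$ with
$\mu(B(z,Kr)\setminus B(z,2r))\gtrsim V(Kr)$. Integrating over this one
annulus, we get for $t\ge1$, almost all $z$ and $r\ge2\rho(t)$,
$$\Pp^z(d(X_t,z)>r)\gtrsim h(Kr/\rho(t))\gtrsim h(r/\rho(t)).$$
Hence $A_n=\{d(X_{2^{n+1}},X_{2^n})>2\varphi(2^{n+1})\}$ satisfies
$$\Pp^x(A_n\,|\,\mathscr F_{2^n})\gtrsim a_n:=
h(2)\wedge h\Big(\frac{2\varphi(2^{n+1})}{\rho(2^n)}\Big)\quad\text{a.s.}$$
On $[2^{n-1},2^n]$ we have $\varphi(4t)/\rho(t)\ge\varphi(2^{n+1})/\rho(2^n)$,
so \eqref{u-div} gives $\sum_na_n=\infty$. By Lemma \ref{bc}, with $E_n$ the
whole space, infinitely many $A_n$ occur almost surely. On $A_n$ we have
$d(X_s,x)>\varphi(s)$ for $s=2^n$ or $s=2^{n+1}$.
\end{proof}

\begin{remark}\label{hyp}
Condition \eqref{u-conv} is implied by the condition of
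\cite[Theorem 3.1(1)]{SW}, which has $\rho(2(1+\varepsilon)t)$ in place of
$\rho((1+\varepsilon)t)$. The conclusion there is stated with probability $1$,
and the proof treats $X$ as conservative.

In \cite[Theorem 3.1(2)]{SW} only $\mu(B(x,r))\gtrsim V(r)$ is listed, but the
proof also needs the opposite bound in order to pass from $\mu(\dd y)$ to
$\dd V(r)$. That bound cannot simply be dropped. Take the Brownian motion on
$\R$ with Lebesgue measure and the metric $d(x,y)=|x-y|\wedge1$, and let
$V(r)=r$, $\rho(t)=2t$, $h(r)=1/r$ and $\varphi(t)=t$. The heat kernel
condition is then empty and all the other conditions hold, yet
$d(X_s,x)\le\varphi(s)$ for every $s\ge1$.
\end{remark}

\section{Lower Rate Functions}\label{s4}

From now on we assume, as in \cite[Section 4]{SW}, that for $t>0$ and almost
all $(x,y)$,
\begin{equation}\label{hk}
p(t,x,y)\asymp f(t,x,y):=\frac1{V(\phi^{-1}(t))}\wedge
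\frac t{V(d(x,y))\phi(d(x,y))}.
\end{equation}
Here $V$ and $\phi$ are positive increasing functions on $(0,\infty)$ such
that, for some $d_1,\dots,d_4>0$ and all $0<r<R$,
\begin{equation}\label{scale}
\Big(\frac Rr\Big)^{d_1}\lesssim\frac{V(R)}{V(r)}\lesssim
\Big(\frac Rr\Big)^{d_2},\qquad
\Big(\frac Rr\Big)^{d_3}\lesssim\frac{\phi(R)}{\phi(r)}\lesssim
\Big(\frac Rr\Big)^{d_4},
\end{equation}
and $\phi^{-1}$ is the inverse of $\phi$. In particular $V$, $\phi$ and
$\phi^{-1}$ are doubling.

Our results hold for every starting point in $M_0$. In \cite{SW} the process is
taken with $\mathcal N=\emptyset$ (see \cite[Remark 4.1]{SW}), and they then
hold for every $x\in M$.

The following consequences of \eqref{hk} are known and are taken for granted in
\cite{SW}; see \cite[Section 2]{KKW}, and \cite[Proposition 3.1]{CKW} for the
argument giving conservativeness. We include the proof so that nothing below
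depends on regularity theory.

\begin{lemma}\label{basic}
The estimate \eqref{hk} holds for all $x,y\in M_0$. Moreover, for $x\in M_0$
and $r,t>0$, we have $\Pp^x(\zeta=\infty)=1$, $\mu(B(x,r))\asymp V(r)$ and
\begin{equation}\label{tight}
\Pp^x(d(X_t,x)\ge r)\lesssim t/\phi(r).
\end{equation}
\end{lemma}

\begin{proof}
For $x,y\in M_0$ and $s<t/4$, symmetry and the Chapman--Kolmogorov equation
give
$$p(t,x,y)\asymp\iint f(t-2s,z,w)\,\Pp^x(X_s\in\dd z)\,\Pp^y(X_s\in\dd w).$$
The integrand is bounded uniformly in $s$, and it is comparable to $f(t,x,y)$
on $B(x,\phi^{-1}(t))\times B(y,\phi^{-1}(t))$. The probability of this set
tends to $1$ as $s\to0$, which proves the first claim.

Next, $V(\phi^{-1}(t))^{-1}\asymp p(2t,x,x)\lesssim
V(\phi^{-1}(t))^{-1}\,\Pp^x(\zeta>t)$ for all $t$. Hence
$\Pp^x(\zeta=\infty)\ge c>0$ on $M_0$. Let $\tau_n$ be the exit times from
relatively compact open sets increasing to $M$, so that $\tau_n\uparrow\zeta$.
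By \eqref{nokill} and the strong Markov property,
$$c\,\Pp^x(\zeta\le t)\le c\,\Pp^x(\tau_n\le t,\,\tau_n<\zeta)
\le\Pp^x(\tau_n\le t,\,\zeta=\infty)\to0\quad(n\to\infty).$$

Integrating $p(\phi(r),x,\cdot)$ over $B(x,r)$ gives
$\mu(B(x,r))\lesssim V(r)$. Summing over dyadic annuli then bounds the left
side of \eqref{tight} by a constant times
$\sum_{j\ge0}t/\phi(2^jr)\lesssim t/\phi(r)$. Finally, for $t=\delta\phi(r)$
with a small fixed $\delta$, \eqref{tight} gives
$1/2\le\Pp^x(X_t\in B(x,r))\lesssim\mu(B(x,r))/V(r)$.
\end{proof}

\subsection{General case}
For $r,t>0$, define
$$k(r,t)=1\wedge\frac{V(r)}{V(\phi^{-1}(t))},\qquad
G(r,t)=\int_0^tk(r,u)\,\dd u,\qquad q(r,t)=\frac{t\,k(r,t)}{G(r,t)}.$$
Up to constants, $G(r,t)$ is the mean time spent within distance $r$ of the
starting point before time $t$, and $q(r,t)$ will be the probability of
returning to that distance during $[t,2t]$.

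\begin{theorem}\label{general}
Let $\varphi$ be a positive Borel function such that, for some $L\ge1$ and all
large $t$,
\begin{equation}\label{growth}
\varphi(s)\le L\varphi(t),\quad t\le s\le2t.
\end{equation}
If
\begin{equation}\label{test}
\int^\infty q(\varphi(t),t)\,\frac{\dd t}t<\infty\quad(\text{resp.\ }=\infty),
\end{equation}
then for all $x\in M_0$,
\begin{equation}\label{concl}
\Pp^x\big(d(X_s,x)\ge\varphi(s)\text{ for all large }s\big)=1
\quad(\text{resp.\ }=0).
\end{equation}
\end{theorem}

We first note that $k$, $G$ and $q$ change by a bounded factor when $r$ or $t$
is doubled. For $u\le t$, the ratio
$$\frac{k(r,u)}{k(r,t)}
=\frac{V(r)\vee V(\phi^{-1}(t))}{V(r)\vee V(\phi^{-1}(u))}$$
is nonincreasing in $r$, so $q$ is nondecreasing in $r$. Consequently,
\begin{equation}\label{compare}
q(r',t')\lesssim q(r,t)\quad\text{if }r'\le2Lr\text{ and }t/4\le t'\le4t.
\end{equation}

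\begin{lemma}\label{ball}
Let $x,y\in M_0$, $r,t>0$ and $K\ge1$. Then
\begin{align}
\Pp^y(d(X_t,x)\le r)&\lesssim k(r,t),\label{b-up}\\
\Pp^y(d(X_t,x)\le r)&\ge c_K\,k(r,t)\quad
\text{if }d(x,y)\le K\phi^{-1}(t).\label{b-low}
\end{align}
\end{lemma}

\begin{proof}
We have $p(t,y,\cdot)\lesssim1/V(\phi^{-1}(t))$ everywhere. If
$d(x,y)\le K\phi^{-1}(t)$, then also $p(t,y,\cdot)\ge c_K/V(\phi^{-1}(t))$ on
$B(x,r\wedge\phi^{-1}(t))\cap M_0$. Integrate, using
$\mu(B(x,r))\asymp V(r)$.
\end{proof}

Fix $x\in M_0$, and put
$$\Phi(y,r,t)=\Pp^y\big(d(X_s,x)\le r\text{ for some }s\in[t,2t]\big).$$
Estimating such probabilities by a ratio of occupation times goes back, in this
context, to \cite{K}; see also \cite[Lemma 4.19]{SW}. The upper bound below is
proved as there. For the lower bound a first moment suffices, and it is
important that $y$ may be far from the target ball compared with its radius.

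\begin{proposition}\label{hit}
Let $y\in M_0$, $r,t>0$ and $K\ge1$. Then $\Phi(y,r,t)\lesssim q(r,t)$, and
$$\Phi(y,r,t)\ge c_K\,q(r,t)\quad\text{if }d(x,y)\le K\phi^{-1}(t).$$
\end{proposition}

\begin{proof}
Let $\sigma=\inf\{s\ge t:d(X_s,x)\le r\}$. By right continuity,
$\Phi(y,r,t)=\Pp^y(\sigma\le2t)$, and $d(X_\sigma,x)\le r$ when
$\sigma<\infty$. We use the strong Markov property at $\sigma$ twice.

By \eqref{b-low} with both points equal to $X_\sigma$, the conditional mean
time spent within distance $r$ of $X_\sigma$ during $[\sigma,\sigma+t]$ is at
least a constant times $G(r,t)$. At such times the process is within distance
$2r$ of $x$. Thus, by \eqref{b-up},
$$\Pp^y(\sigma\le2t)\,G(r,t)\lesssim
\Ee^y\int_t^{3t}\I_{\{d(X_u,x)\le2r\}}\,\dd u\lesssim t\,k(r,t).$$

On the other hand, every $u\in[t,2t]$ with $d(X_u,x)\le r$ belongs to
$[\sigma,\sigma+t]$, and there is no such $u$ unless $\sigma\le2t$. If
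$d(x,y)\le K\phi^{-1}(t)$, then \eqref{b-low} for the start at $y$ and
\eqref{b-up} for the start at $X_\sigma$ give
\[
c_K\,t\,k(r,t)\le\Ee^y\int_t^{2t}\I_{\{d(X_u,x)\le r\}}\,\dd u
\lesssim\Pp^y(\sigma\le2t)\,G(r,t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem $\ref{general}$]
Let $t_n=2^n$ and $a_n=q(\varphi(t_n),t_n)$, where $n$ is large enough for
\eqref{growth} to apply. For $s\in[t_n,t_{n+1}]$,
\begin{equation}\label{block}
\varphi(t_{n+1})/L\le\varphi(s)\le L\varphi(t_n),
\end{equation}
and so $a_{n+1}\lesssim q(\varphi(s),s)\lesssim a_n$ by \eqref{compare}. Hence
the integral in \eqref{test} converges if and only if $\sum_na_n$ does.

(i) ({\bf Probability one}) By \eqref{block}, Proposition \ref{hit} and
\eqref{compare},
$$\Pp^x\big(d(X_s,x)<\varphi(s)\text{ for some }s\in[t_n,t_{n+1}]\big)
\le\Phi(x,L\varphi(t_n),t_n)\lesssim a_n .$$
If $\sum_na_n<\infty$, the first Borel--Cantelli lemma applies.

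(ii) ({\bf Probability zero}) Suppose that $\sum_na_n=\infty$. Put
$r_n=\varphi(t_{n+1})/(2L)$ and
\begin{align*}
A_n&=\big\{d(X_s,x)\le r_n\text{ for some }s\in[t_n,t_{n+1}]\big\}
 \in\mathscr F_{t_{n+1}},\\
E_n&=\big\{d(X_{t_n},x)\le K\phi^{-1}(t_{n-1})\big\}\in\mathscr F_{t_n}.
\end{align*}
By \eqref{tight} and \eqref{scale}, $\Pp^x(E_n^c)\lesssim K^{-d_3}$ uniformly
in $n$. Since $t_n+[t_{n-1},2t_{n-1}]\subset[t_n,t_{n+1}]$, the Markov
property, Proposition \ref{hit} and \eqref{compare} show that on $E_n$,
$$\Pp^x(A_n\,|\,\mathscr F_{t_n})\ge\Phi(X_{t_n},r_n,t_{n-1})
\ge c_K\,q(r_n,t_{n-1})\ge c_K'\,a_{n+1}.$$
As $K$ can be taken arbitrarily large, Lemma \ref{bc} shows that almost surely
infinitely many $A_n$ occur. By \eqref{block}, on $A_n$ we have
$d(X_s,x)<\varphi(s)$ for some $s\ge t_n$.
\end{proof}

\begin{remark}
The proof used only the strong Markov property, the right continuity of paths,
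Lemma \ref{ball} and \eqref{tight}. These also hold for the Brownian motion on
$\R^d$, with $V(r)=r^d$ and $\phi(r)=r^2$. So the two theorems below include
the tests of Dvoretzky--Erd\H os and Spitzer.
\end{remark}

In the remaining two subsections, $g$ is a positive function with
$g(t)\searrow0$ as $t\to\infty$. All that is left is to evaluate $G$.

\subsection{Subcritical case}
The following is \cite[Theorem 4.4]{SW}. The relative compactness of balls,
which is assumed there, is not needed.

\begin{theorem}\label{sub}
Assume that $d_1>d_4$, and let $\varphi(t)=\phi^{-1}(t)g(t)$. If
$$\int^\infty\frac{V(\varphi(t))}{\phi(\varphi(t))\,V(\phi^{-1}(t))}\,\dd t
<\infty\quad(\text{resp.\ }=\infty),$$
then \eqref{concl} holds for all $x\in M_0$.
\end{theorem}

\begin{proof}
For $t\le s\le2t$ we have $\varphi(s)\le\phi^{-1}(2t)g(t)\lesssim\varphi(t)$,
which is \eqref{growth}. Now $k(r,u)=1$ for $u\le\phi(r)$, and by
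\eqref{scale}, $k(r,u)\lesssim(\phi(r)/u)^{d_1/d_4}$ for $u\ge\phi(r)$. Since
$d_1/d_4>1$, it follows that
$$G(r,t)\asymp\phi(r),\qquad
\frac{q(r,t)}t\asymp\frac{V(r)}{\phi(r)V(\phi^{-1}(t))}
\qquad\text{for }t\ge\phi(r).$$
For large $t$ we may take $r=\varphi(t)$, and Theorem \ref{general} applies.
\end{proof}

\subsection{Critical case}
The following contains \cite[Theorem 4.18]{SW}. The assumption there is
$d_1=d_2=d_3=d_4$, which gives $V(r)\asymp r^{d_1}\asymp\phi(r)$.

\begin{theorem}\label{crit}
Assume that $V\asymp\phi$, and let $\varphi(t)=\phi^{-1}(tg(t))$. If
$$\int^\infty\frac{\dd t}{t\,|\log g(t)|}<\infty\quad(\text{resp.\ }=\infty),$$
then \eqref{concl} holds for all $x\in M_0$.
\end{theorem}

\begin{proof}
For $t\le s\le2t$ we have $\varphi(s)\le\phi^{-1}(2tg(t))\lesssim\varphi(t)$,
which is \eqref{growth}. Since $k(r,u)\asymp1\wedge(\phi(r)/u)$,
$$G(r,t)\asymp\phi(r)\Big(1+\log\frac t{\phi(r)}\Big),\qquad
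q(r,t)\asymp\Big(1+\log\frac t{\phi(r)}\Big)^{-1}
\qquad\text{for }t\ge\phi(r).$$
As $\phi(\varphi(t))=tg(t)$, we get $q(\varphi(t),t)\asymp1/|\log g(t)|$ for
large $t$, and Theorem \ref{general} applies.
\end{proof}

\end{document}
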